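\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\MM}[1]{M_{\langle #1\rangle}}

\begin{document}

\title[A short proof of the Landsberg--Ottaviani bound]{A short proof of the Landsberg--Ottaviani bound for the border rank of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Ottaviani proved that multiplying an $m\times n$ matrix by an $n\times l$ matrix has border rank at least $nl(n+m-1)/m$ when $n\le m$, and hence at least $2n^2-n$ for square matrices. We give a short, self-contained proof of the stronger bound $l(m+n-1)$, valid for all $m,n,l$. The main step, the injectivity of a Koszul flattening, is reduced to one application of the product rule and an induction on the number of rows.
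\end{abstract}

\maketitle

\section{Introduction and statement of results}

Few techniques are available for proving that matrix multiplication is hard, so it is worth having each of them in its simplest form. This note concerns the technique behind the best known lower bounds for the border rank of large square matrix products. Border rank determines the exponent of matrix multiplication, see \cite[Chap.~15]{BCS}.

Let $T\colon A\times B\to C$ be a bilinear map of finite-dimensional complex vector spaces. We call $T$ \emph{simple} if $T(x,y)=\alpha(x)\beta(y)c$ for some $\alpha\in A^*$, $\beta\in B^*$ and $c\in C$. The \emph{border rank} $\ur(T)$ is the least $r$ for which $T$ is a limit of sums of $r$ simple maps. We write
\[
\MM{m,n,l}\colon \Mat_{m\times n}\times \Mat_{n\times l}\to \Mat_{m\times l},\qquad (X,Y)\mapsto XY .
\]

Strassen \cite{Str} proved $\ur(\MM{n,n,n})\ge \frac32n^2$ in 1983, and Lickteig \cite{Lic} added $\frac n2-1$ to this. The leading coefficient was raised to $2$ by Landsberg and Ottaviani \cite{LO}, whose bounds are restated in Corollary \ref{cor} below. Landsberg and Micha{\l}ek combined their method with border substitution to reach $2n^2-n+1$ in \cite{LM1} and $2n^2-\lceil\log_2 n\rceil-1$ in \cite{LM2}.

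We prove the following.

\begin{theorem}\label{main}
For all $m,n,l\ge 1$,
\begin{equation}\label{bound}
\ur(\MM{m,n,l})\ge l(m+n-1).
\end{equation}
\end{theorem}

Since $n/m\le 1$ when $n\le m$, this contains the main theorem of \cite{LO}.

\begin{corollary}[{\cite[Thm.~1.1, Cor.~1.2]{LO}}]\label{cor}
If $n\le m$ and $l\ge1$, then
\[
\ur(\MM{m,n,l})\ge \frac{nl(n+m-1)}{m}.
\]
In particular $\ur(\MM{n,n,l})\ge 2nl-l$ and $\ur(\MM{n,n,n})\ge 2n^2-n$.
\end{corollary}

\begin{remark}
For $n<m$, Theorem \ref{main} improves Corollary \ref{cor} by the factor $m/n$. It also gives $\ur(\MM{m,n,n})\ge n^2+(m-1)n$ for all $m$ and $n$. For $m\ge4$ this exceeds the bound $n^2+2n+m-2$, $n\ge 21$, that Conner, Harper and Landsberg obtain by border apolarity in the preprint \cite[\S1.1]{CHL}. For $m=2,3$ and large $n$ their bounds are the better ones.
\end{remark}

The proof evaluates an algorithm for matrix multiplication on matrices whose entries lie in an exterior algebra. The left factor is fixed to be the Hankel matrix $H=(e_{i+j-1})$. A cheap algorithm would force the map $Y\mapsto H\wedge Y$ to have a kernel, and we show that it has none.

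The resulting linear map is a Koszul flattening. Both this map and the restriction to Hankel matrices are due to Landsberg and Ottaviani. The contribution here is to the remaining step, injectivity, which is the substance of every proof of their theorem. We work with forms of degree $m-1$, where \cite{LO} uses degree $n-1$. Differentiating the equation $H\wedge Y=0$ then produces the same equation with one row fewer, and induction finishes the argument. No representation theory, general position argument or ordering of bases is needed. The closest earlier arguments, in particular a recent lemma of Lovitz \cite{Lov}, are discussed in \S\ref{review}.

\subsection*{Overview}
In \S\ref{eqns} we derive the inequality for Koszul flattenings, and in \S\ref{pf} we prove Theorem \ref{main}. These sections use only linear algebra and two standard facts about exterior powers, which are proved in the appendix \S\ref{app}. The earlier proofs are reviewed in \S\ref{review}.

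\section{The equations}\label{eqns}

Let $E$ be a vector space with basis $e_1,\dots,e_N$, and let $0\le p<N$. Fix $H_1,\dots,H_N\in A$ and put $H=\sum_s e_s\otimes H_s$. Inserting $H$ as the first argument of a bilinear map $T\colon A\times B\to C$ gives the linear map
\begin{equation}\label{flat}
T_H\colon \Lambda^pE\otimes B\to\Lambda^{p+1}E\otimes C,\qquad
\omega\otimes y\mapsto \sum_{s=1}^N (e_s\wedge\omega)\otimes T(H_s,y).
\end{equation}
It depends linearly on $T$.

If $T(x,y)=\alpha(x)\beta(y)c$ is simple, then
\[
T_H(\omega\otimes y)=\beta(y)\,(a\wedge\omega)\otimes c,\qquad\text{where } a=\sum_s\alpha(H_s)e_s .
\]
The image lies in $(a\wedge\Lambda^pE)\otimes c$, which has dimension at most $\binom{N-1}{p}$ by \S\ref{wedge}. So $\rank T_H\le r\binom{N-1}{p}$ whenever $T$ is a sum of $r$ simple maps. This inequality is expressed by the vanishing of minors, so it passes to limits. We have proved the following form of \cite[Thm.~2.1]{LO}.

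\begin{proposition}\label{koszul}
For every bilinear map $T\colon A\times B\to C$,
\[
\rank T_H\le \binom{N-1}{p}\,\ur(T).
\]
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{pf}

Take $T=\MM{m,n,l}$, $N=m+n-1$ and $p=m-1$. Let $H_s$ be the $m\times n$ matrix with ones in the positions $(i,j)$ with $i+j-1=s$ and zeros elsewhere, so that
\[
H=\begin{pmatrix}
e_1&e_2&\cdots&e_n\\
e_2&e_3&\cdots&e_{n+1}\\
\vdots&\vdots&&\vdots\\
e_m&e_{m+1}&\cdots&e_{m+n-1}
\end{pmatrix}.
\]
The source of $T_H$ is the space of $n\times l$ matrices $Y$ with entries in $\Lambda^{m-1}E$, and $T_H(Y)$ is the matrix product $H\wedge Y$. Lemma \ref{inj} below, applied to each column of $Y$, shows that $T_H$ is injective. Hence $\rank T_H=nl\binom{N}{m-1}$, and Proposition \ref{koszul} gives
\[
\ur(\MM{m,n,l})\ \ge\ nl\,\frac{\binom{N}{m-1}}{\binom{N-1}{m-1}}\ =\ nl\,\frac{N}{N-m+1}\ =\ l(m+n-1).
\]
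It remains to prove the lemma.

\begin{lemma}\label{inj}
Let $m,n\ge1$ with $m+n-1\le N$. If $y_1,\dots,y_n\in\Lambda^{m-1}E$ satisfy
\begin{equation}\label{sys}
\sum_{j=1}^n e_{i+j-1}\wedge y_j=0\qquad\text{for } i=1,\dots,m,
\end{equation}
then $y_1=\dots=y_n=0$.
\end{lemma}

\begin{proof}
We use induction on $m$. Suppose that $k$ is the largest index with $y_k\neq0$, and let $\partial$ be the derivative with respect to $e_{m+k-1}$. In the first $k$ columns of $H$, this vector occurs only in the corner $(m,k)$. So the product rule \eqref{leibniz} turns \eqref{sys} into
\[
\sum_{j=1}^n e_{i+j-1}\wedge\partial y_j=
\begin{cases}
0& \text{if } i<m,\\
y_k& \text{if } i=m.
\end{cases}
\]
By induction, the equations with $i<m$ force $\partial y_j=0$ for all $j$. (When $m=1$ this holds because the $y_j$ are scalars.) The equation with $i=m$ now says $y_k=0$, a contradiction.
\end{proof}

\begin{remark}
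The matrices $H_s$ have entries $0$ and $1$, and the proof of Lemma \ref{inj} involves no division. Theorem \ref{main} therefore holds over every field, with border rank defined by Zariski closure.
\end{remark}

\begin{remark}
The proof uses only products $XY$ in which $X$ is Hankel, and for these products \eqref{bound} is sharp. Indeed, the complex $m\times n$ Hankel matrices have a basis consisting of the rank one matrices $(t^{i+j})$ for $m+n-1$ distinct nonzero values of $t$. Multiplication of $Y$ by a variable multiple of one such matrix is a sum of $l$ simple maps.
\end{remark}

\section{Review of earlier proofs}\label{review}

The proofs known to us all use Proposition \ref{koszul}. They differ in how they show that the flattening has full rank.

Landsberg and Ottaviani \cite[\S3]{LO} realize the Hankel restriction as an $SL_2$-equivariant projection between spaces of binary forms, and take $p=n-1$. They pass to the transposed map and use a spanning set of its target built from powers of linear forms. A general member of this set is shown to lie in the image by means of a form with prescribed roots, and the others are reached by a limit. An injective flattening in degree $p$ yields the bound $nlN/(N-p)$, so the gain in Theorem \ref{main} comes from raising $p$ to $m-1$, where the flattening is a square matrix. Kothari, Moitra and Wein \cite{KMW} choose $p$ on the same principle for tensors with generic components.

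Landsberg and Micha{\l}ek \cite{LM1}, \cite[\S3]{LM2} treat $m=n$ in the monomial basis. They match the basis vectors of the source with those of the target, and construct an order on pairs (subset, index) for which the matrix is triangular. Bl\"aser's notes \cite{Bla} also present the method in coordinates. Derksen and Makam \cite[\S4]{DM} use square Toeplitz matrices to show that the central Koszul map has full non-commutative rank. They then pass to the other degrees by splitting off one basis vector of $E$ at a time, an operation related to our $\partial$.

The shortest earlier argument we know is a lemma of Lovitz \cite[Lemma~3.1]{Lov}, proved in the course of constructing explicit tensors of large border rank. It says that the central Koszul flattening of $\sum_{s=1}^{2n-1}e_s\otimes b_s\otimes c_s$, with $b_s,c_s\in\mathbb C^n$, is invertible if any $n$ of the $b_s$ and any $n$ of the $c_s$ are independent. With Proposition \ref{koszul} this gives the case $m=n$ of Theorem \ref{main}. Corollary \ref{cor} follows from that case by restriction, as $n(n+m-1)/m\le 2n-1$ for $n\le m$. On this route one first constructs vectors in general position, for instance from Vandermonde matrices. One then expands a kernel vector and its image in the bases indexed by subsets, and applies general position once to the $c_s$ and once to the $b_s$. Lemma \ref{inj} needs neither the auxiliary vectors nor the expansion, and it treats all formats at once.

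Two devices in our proof are borrowed from other subjects. Matrices with entries in an exterior algebra are used in Rosset's proof of the Amitsur--Levitzki identity \cite{Ros}. Contracting a Koszul cycle to obtain a cycle of lower degree is familiar as projection of syzygies, see \cite[Chap.~2]{AN}.

\section{Appendix: facts from exterior algebra}\label{app}

\subsection{Multiplication by a vector}\label{wedge}
The space $\Lambda^pE$ has a basis consisting of the $\binom Np$ products of $p$ distinct members of any basis of $E$. A nonzero $a\in E$ may be taken as a member of that basis. Multiplication by $a$ kills the products containing $a$, and there are $\binom{N-1}{p}$ others. Hence $\dim(a\wedge\Lambda^pE)\le\binom{N-1}{p}$ for every $a\in E$.

\subsection{The product rule}
Fix $s$. Each $\omega\in\Lambda^pE$ can be written uniquely as $\omega'+e_s\wedge\omega''$, where $\omega'$ and $\omega''$ do not involve $e_s$. The \emph{derivative} of $\omega$ with respect to $e_s$ is $\partial\omega=\omega''\in\Lambda^{p-1}E$, which is zero if $p=0$. We have $e_s\wedge\omega=e_s\wedge\omega'$, and $e_t\wedge\omega=e_t\wedge\omega'-e_s\wedge e_t\wedge\omega''$ for $t\ne s$. Therefore
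\begin{equation}\label{leibniz}
\partial(e_t\wedge\omega)=\delta_{st}\,\omega-e_t\wedge\partial\omega .
\end{equation}

\end{document}
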